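\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\mm}{\mathbb M}
\newcommand{\z}{\zeta}
\newcommand{\e}{\varepsilon}
\newcommand{\es}{{\mathrm e}}
\newcommand{\tr}{{\mathrm t}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\bl}{\blacksquare}
\newcommand{\Pf}{{\bf Proof. }}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Range}{Range}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Unitary interpolants and rank one perturbations]
{Unitary interpolants and rank one\\ perturbations of Hankel operators}
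\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a bounded $n\times n$ matrix function whose Hankel operator has
norm at most 1 and essential norm less than 1. Alexeev and Peller, following
Dym and Gohberg, described the Wiener--Hopf indices of the unitary interpolants
$U$ of $\Phi$ with Fredholm $T_U$: the negative ones are, up to sign, the
indices of a monotone partial thematic factorization, and the others can be
prescribed arbitrarily. We give a short proof of this description. The
interpolant is obtained from Nehari's theorem and finitely many rank one
perturbations, without thematic factorizations. The thematic indices are
identified by means of one identity for quadratic forms. From the theory of
superoptimal approximation we use only the definitions.
\end{abstract}

\maketitle

\section{\bf Introduction}

A Hankel operator depends only on the Fourier coefficients of its symbol that
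have negative indices. The other coefficients are at our disposal, and one may
try to choose them so that the symbol takes unitary values. This paper is
concerned with the factorization indices that such a symbol can have.

Let $\mm_{m,n}$ be the space of $m\times n$ matrices with the operator norm,
and let $\pp_+$ and $\pp_-$ be the orthogonal projections of $L^2$ on the unit
circle $\T$ onto $H^2$ and $H^2_-=L^2\ominus H^2$. A function
$\Phi\in L^\infty(\mm_{m,n})$ defines a {\it Hankel operator} and a
{\it Toeplitz operator},
$$
H_\Phi f\df\pp_-\Phi f,\qquad T_\Phi f\df\pp_+\Phi f,\qquad f\in H^2(\C^n).
$$
The {\it symbols} of $H_\Phi$ are the functions in $\Phi+H^\infty(\mm_{m,n})$.
A symbol is {\it contractive} if its $L^\infty$ norm is at most 1. For $m=n$,
the unitary-valued symbols are called {\it unitary interpolants} of $\Phi$.

We write $\|\cdot\|_\es$ for the essential norm. If $U$ is unitary-valued, then
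\begin{equation}
\label{TT}
T_U^*T_U=I-H_U^*H_U,\qquad T_UT_U^*=I-H_{U^*}^*H_{U^*}.
\end{equation}
Thus $T_U$ is Fredholm exactly when $\|H_U\|_\es<1$ and $\|H_{U^*}\|_\es<1$.

Besides basic operator theory and function theory, the proof of the main
results uses three classical theorems.

\smallskip

(N) {\it Nehari's theorem} \cite{Pa}. The operator $H_\Phi$ has a symbol whose
$L^\infty$ norm is $\|H_\Phi\|$.

(S) {\it Spectral factorization} \cite{WM}. If $G\in L^\infty(\mm_{n,n})$ and
$G\ge\delta I$ for some $\delta>0$, then $G=O^*O$ with
$O,O^{-1}\in H^\infty(\mm_{n,n})$.

(W) {\it Wiener--Hopf factorization} \cite{Si}, \cite{LS}. If
$U\in L^\infty(\mm_{n,n})$ and $T_U$ is Fredholm, then
$U=Q_2^*\diag(z^{d_0},\dots,z^{d_{n-1}})Q_1$ with
$Q_1^{\pm1},Q_2^{\pm1}\in H^2(\mm_{n,n})$. The integers
$d_0\le\dots\le d_{n-1}$ are the {\it Wiener--Hopf indices} of $U$. With
$a_+=\max\{a,0\}$, they satisfy
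\begin{equation}
\label{ker}
\dim\Ker T_{\bar z^kU}=\sum_{j=0}^{n-1}(k-d_j)_+,\qquad k\in\Z.
\end{equation}
In particular, a scalar Fredholm Toeplitz operator of nonnegative index is onto.

\smallskip

Scalar unitary interpolants go back to Adamyan, Arov, and Krein \cite{AAK1}.
For matrix functions in algebras of Wiener type, Dym and Gohberg \cite{DG1}
found that the negative indices of a unitary interpolant are determined by
$\Phi$ and that the rest are free. Their proof rests on a detailed analysis of
the one-step extension problem of \cite{AAK2}. A more general setting was
treated in \cite{DG2}, and Ball \cite{B} approached the problem through
representations of invariant subspaces.

Alexeev and Peller \cite{AP1} considered all bounded $\Phi$ with
$\|H_\Phi\|\le1$ and $\|H_\Phi\|_\es<1$, and expressed the answer through
superoptimal singular values and thematic indices. They build the interpolant
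by splitting off one scalar block at a time. This calls for thematic
completions \cite{PY1}, the left invertibility in $H^\infty$ of their blocks and
an essential norm estimate for the remaining block
\cite[Theorems 5.1 and 6.3]{PT1}, and the theory of monotone factorizations
\cite{AP2}.

We prove the main results of \cite{AP1}, Theorems 3.1--3.4 there and below,
without these tools. Everything is expressed through one integer $\rho(\Phi)$,
the dimension of the pointwise span of the functions on which $H_\Phi$ is
isometric. For a unitary interpolant $U$, the number $\rho(\bar z^kU)$ counts the
indices less than $k$. So it suffices to choose the coefficients
$\hat U(0),\hat U(1),\dots$ in turn while controlling $\rho$. One application of
(N) keeps $\rho$ unchanged, and a rank one perturbation raises it by 1. Once
$\rho=n$, every contractive symbol is unitary-valued. We need neither a
description of all one-step extensions nor an indefinite metric.

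Several of the ideas are borrowed. Adding one coefficient at a time and counting
maximizing vectors is the scheme of \cite{DG1}. Enlarging a coefficient until
the Hankel norm reaches 1 is a device used in \cite[Lemma 3.5]{AP1}, with a
multiple of the identity matrix. Here the perturbation has rank one and is
orthogonal to the maximizing vectors already present, which is why no block has
to be split off. Lemma \ref{hold} uses Treil's idea of pinching a weight
\cite{T} (see also \cite{PT1} and \cite[\S5]{PT2}), and its second assertion is
known in an equivalent form \cite{AP3}. Formula \eqref{count} is due to Alexeev
and Peller \cite[Theorem 4.8]{AP2}. We derive it from identity \eqref{inf},
which replaces the lifting of maximizing vectors by bounded left inverses used
in \cite{PY2}, \cite{AP2}, and \cite{Con}.

We finish this section with a test for Fredholmness. Its proof is Coburn's
argument \cite{Cob}.

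\begin{lem}
\label{fred}
Let $U$ be an $n\times n$ unitary-valued function with $\|H_U\|_\es<1$. If the
values of the functions in $\Ker T_U$ span $\C^n$ almost everywhere on $\T$,
then $T_U$ is Fredholm.
\end{lem}

\Pf By \eqref{TT}, $T_U^*T_U$ is Fredholm, so $T_U$ has closed range and
finite-dimensional kernel. Let $g\in\Ker T_U^*$ and $f\in\Ker T_U$. Then $Uf$ and
$U^*g$ lie in $H^2_-(\C^n)$. Hence the scalar function $g^*(Uf)=(U^*g)^*f$
belongs to $\overline{zH^1}\cap zH^1=\{0\}$. As the values of such $f$ span
$\C^n$, we get $U^*g=0$, and so $g=0$. $\bl$

\medskip

In \S2 we recall the definitions that enter the statements and study
$\rho(\Phi)$. The main results are stated and proved in \S3. In \S4 we comment
on interpolants that inherit the regularity of $\Phi$.

\section{\bf Superoptimal approximation and maximizing vectors}

The following notions come from \cite{PY1} and \cite{AP2}. Let
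$s_0(A)\ge\dots\ge s_{n-1}(A)$ be the singular values of $A\in\mm_{n,n}$. Given
$\Phi\in L^\infty(\mm_{n,n})$, put $\Omega_{-1}=H^\infty(\mm_{n,n})$ and
$$
t_j\df\inf_{F\in\Omega_{j-1}}\ \esssup_{\z\in\T}\,s_j\big(\Phi(\z)-F(\z)\big),
\qquad0\le j\le n-1,
$$
where $\Omega_j$ is the set of $F\in\Omega_{j-1}$ at which this infimum is
attained. The numbers $t_0\ge t_1\ge\cdots$ are the {\it superoptimal singular
values} of $\Phi$. By (N), $t_0=\|H_\Phi\|$.

A function $G\in H^\infty(\mm_{m,l})$ is {\it co-outer} if $G^\tr H^2(\C^m)$ is
dense in $H^2(\C^l)$, where $G^\tr$ is the transpose. By conjugation, this says
that $G^*H^2_-(\C^m)$ is dense in $H^2_-(\C^l)$. Consequently,
\begin{equation}
\label{co}
h\in L^2(\C^l),\quad Gh\in H^2(\C^m)\quad\Longrightarrow\quad h\in H^2(\C^l).
\end{equation}
A unitary-valued function $\begin{pmatrix}v&\overline\Theta\end{pmatrix}$ is
{\it thematic} if the column $v$ and the matrix function $\Theta$ are analytic and
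co-outer. Thematic functions of size 1 are unimodular constants.

Suppose that $\|H_\Phi\|\le1$ and that exactly $r$ of the $t_j$ equal 1. A
{\it monotone partial thematic factorization} of a symbol $\Psi_0$ of $H_\Phi$
is, in recursive form, a chain of identities
\begin{equation}
\label{them}
\Psi_j=W_j^*\begin{pmatrix}u_j&0\\0&\Psi_{j+1}\end{pmatrix}V_j^*,
\qquad0\le j\le r-1.
\end{equation}
Here $V_j$ and $W_j^\tr$ are thematic of size $n-j$, the $u_j$ are unimodular
scalar functions with Fredholm $T_{u_j}$, the {\it thematic indices}
$k_j\df\ind T_{u_j}$ satisfy $k_0\ge\dots\ge k_{r-1}>0$, and
$\|\Psi_r\|_{L^\infty}\le1$, $\|H_{\Psi_r}\|<1$. If $r=n$, the block $\Psi_r$ is
absent. When $\|H_\Phi\|_\es<1$, such a factorization exists for
$\Psi_0=\Phi-Q$ with any $Q\in\Omega_0$ \cite{AP2}. We mention this only to
explain the statement of Theorem \ref{neg}; it is not used in any proof.

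Let us call $\Phi\in L^\infty(\mm_{n,n})$ {\it regular} if $\|H_\Phi\|\le1$ and
$\|H_\Phi\|_\es<1$. Since $H_{z\Phi}f=H_\Phi(zf)$ and $zH^2(\C^n)$ has finite
codimension, $\|H_{z^k\Phi}\|_\es$ does not depend on $k\in\Z$. So if $\Phi$ is
regular, then $z^k\Phi$ is regular for $k\ge0$, and for all $k\in\Z$ if $\Phi$ is
also contractive.

For $\|H_\Phi\|\le1$ put
$$
q_\Phi(f)\df\|f\|_2^2-\|H_\Phi f\|_2^2,\qquad
E(\Phi)\df\{f:\ q_\Phi(f)=0\}=\Ker(I-H_\Phi^*H_\Phi).
$$
By the spectral theorem, such a $\Phi$ is regular if and only if
$\dim E(\Phi)<\infty$ and $H_\Phi$ has norm less than 1 on $E(\Phi)^\perp$. The
last condition means that for some $\e\in(0,1)$
\begin{equation}
\label{gap}
q_\Phi(f)\ge\e\dist\big(f,E(\Phi)\big)^2,\qquad f\in H^2(\C^n).
\end{equation}
If $\Psi$ is any contractive symbol of $H_\Phi$, then
\begin{equation}
\label{q}
q_\Phi(f)=\big(\|f\|_2^2-\|\Psi f\|_2^2\big)+\|T_\Psi f\|_2^2.
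\end{equation}
Both terms are nonnegative, and so
\begin{equation}
\label{E}
E(\Phi)=\{f\in H^2(\C^n):\ \Psi^*\Psi f=f,\ \ \Psi f\in H^2_-(\C^n)\}.
\end{equation}
In particular, $E(\Phi)$ contains both $E(z\Phi)$ and $zE(z\Phi)$. For regular
$\Phi$ we define
$$
\rho(\Phi)\df\dim E(\Phi)-\dim E(z\Phi),\qquad
E_\z(\Phi)\df\{f(\z):\ f\in E(\Phi)\}.
$$
For $\z\in\T$ the space $E_\z(\Phi)$ is defined almost everywhere, as the span of
the values of a basis of $E(\Phi)$. These objects depend only on $H_\Phi$.

\begin{lem}
\label{rank}
If $\Phi$ is regular, then $\dim E_\z(\Phi)=\rho(\Phi)$ for all $\z$ in the open
unit disk and for almost all $\z\in\T$.
\end{lem}

\Pf Let $|\z|<1$. We claim that the kernel of evaluation at $\z$ on $E(\Phi)$ is
$(z-\z)E(z\Phi)$. We have just seen that this space lies in the kernel.
Conversely, let $f=(z-\z)g\in E(\Phi)$ with $g\in H^2(\C^n)$. In the notation of
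\eqref{E}, $\Psi^*\Psi g=g$ and
$z\Psi g=(1-\z\bar z)^{-1}\Psi f\in H^2_-(\C^n)$, so $g\in E(z\Phi)$.

Thus a matrix whose columns form a basis of $E(\Phi)$ has rank $\rho(\Phi)$
throughout the disk. Each of its minors lies in some $H^p$, $p>0$, and so is
either identically zero or nonzero almost everywhere on $\T$. Hence the rank is
the same almost everywhere on $\T$. $\bl$

\begin{lem}
\label{hold}
Let $\Phi$ be regular. Then

{\rm(i)} $H_\Phi$ has a contractive symbol $\Psi$ with
$\rho(\bar z\Psi)=\rho(\Phi)$;

{\rm(ii)} exactly $\rho(\Phi)$ superoptimal singular values of $\Phi$ are equal
to $1$.
\end{lem}

\Pf Let $P(\z)$, $\z\in\T$, be the orthogonal projection of $\C^n$ onto
$E_\z(\Phi)^\perp$. Multiplication by $P$ annihilates $E(\Phi)$, so
$\|Pf\|_2\le\dist(f,E(\Phi))$. Take $\e$ from \eqref{gap} and use (S) to write
$I-\e P=O^*O$. Then
$$
\|H_\Phi f\|_2^2\le\|f\|_2^2-\e\|Pf\|_2^2=\|Of\|_2^2,\qquad f\in H^2(\C^n),
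$$
that is, $\|H_{\Phi O^{-1}}\|\le1$. By (N), there is $F\in H^\infty(\mm_{n,n})$
with $\|\Phi O^{-1}-F\|_{L^\infty}\le1$. The symbol $\Psi=\Phi-FO$ of $H_\Phi$
therefore satisfies
\begin{equation}
\label{pinch}
\Psi^*\Psi\le I-\e P.
\end{equation}

(i) If $f\in E(\bar z\Psi)$, then $\Psi^*\Psi f=f$, and \eqref{pinch} gives
$Pf=0$. Thus $E_\z(\bar z\Psi)\subset E_\z(\Phi)$ almost everywhere on $\T$. The
opposite inclusion holds because $E(\Phi)=E(\Psi)\subset E(\bar z\Psi)$. Now apply
Lemma \ref{rank}.

(ii) Write $\rho=\rho(\Phi)$. If $\rho=0$, then $P=I$ and $t_0<1$ by
\eqref{pinch}. Otherwise $t_0=1$, and the functions $\Phi-Q$, $Q\in\Omega_0$, are
just the contractive symbols. By \eqref{E}, each of them is isometric on
$E_\z(\Phi)$, so its first $\rho$ singular values equal 1 almost everywhere.
Hence $t_j=1$ and $\Omega_j=\Omega_0$ for $0\le j<\rho$. If $\rho<n$, then
$\Phi-\Psi\in\Omega_{\rho-1}$ and $P$ has rank $n-\rho$, so \eqref{pinch} yields
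$t_\rho\le\sqrt{1-\e}$. $\bl$

\section{\bf Wiener--Hopf indices of unitary interpolants}

We begin with the statements, which are those of \cite[\S3]{AP1}. Recall from
\S1 that when $\|H_\Phi\|_\es<1$, the condition $\|H_{U^*}\|_\es<1$ on a unitary
interpolant $U$ says that $T_U$ is Fredholm.

\begin{thm}
\label{exist}
Suppose that $\Phi\in L^\infty(\mm_{n,n})$ and $\|H_\Phi\|_\es<1$. The inequality
$\|H_\Phi\|\le1$ is necessary and sufficient for the existence of a unitary
interpolant $U$ of $\Phi$ with $\|H_{U^*}\|_\es<1$.
\end{thm}

In the next three theorems $\Phi\in L^\infty(\mm_{n,n})$, $\|H_\Phi\|\le1$,
$\|H_\Phi\|_\es<1$, and exactly $r$ superoptimal singular values of $\Phi$ are
equal to 1.

\begin{thm}
\label{neg}
Let $U$ be a unitary interpolant of $\Phi$ with $\|H_{U^*}\|_\es<1$, and let
$d_0\le\dots\le d_{n-1}$ be its Wiener--Hopf indices. Exactly $r$ of them are
negative. For every monotone partial thematic factorization \eqref{them} we have
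$d_j=-k_j$, $0\le j\le r-1$.
\end{thm}

\begin{thm}
\label{pos}
Any integers $0\le d_r\le\dots\le d_{n-1}$ occur as the nonnegative Wiener--Hopf
indices of some unitary interpolant $U$ of $\Phi$ with $\|H_{U^*}\|_\es<1$. This
includes the case $r=n$, in which the list is empty.
\end{thm}

\begin{thm}
\label{uniq}
The function $\Phi$ has exactly one unitary interpolant if and only if $r=n$.
\end{thm}

In Theorem \ref{exist} necessity is obvious, and sufficiency is contained in
Theorem \ref{pos}.

The link between $\rho$ and the indices is as follows. Let $U$ be unitary-valued
with Fredholm $T_U$. By \eqref{E}, $E(\bar z^kU)=\Ker T_{\bar z^kU}$, and so
\eqref{ker} gives
\begin{equation}
\label{link}
\rho(\bar z^kU)=\#\{j:\ d_j<k\},\qquad k\in\Z.
\end{equation}

For Theorem \ref{neg} we have to follow $\dim E$ through one step of
\eqref{them}.

\begin{lem}
\label{step}
Let
$$
\Psi=W^*\begin{pmatrix}u&0\\0&\Upsilon\end{pmatrix}V^*
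$$
be a regular $m\times m$ function, where $V$ and $W^\tr$ are thematic,
$\|\Upsilon\|_{L^\infty}\le1$, $u$ is unimodular, and $T_u$ is Fredholm with
$\ind T_u\ge0$. Then $\Upsilon$ is regular and
$$
\dim E(\Psi)=\ind T_u+\dim E(\Upsilon).
$$
(For $m=1$ the block $\Upsilon$ is absent and the last term is zero.)
\end{lem}

\Pf The operator $T_u$ is onto and $\dim\Ker T_u=\ind T_u$. If $m=1$, then
$E(\Psi)=\Ker T_u$ and we are done. Otherwise write
$V=\begin{pmatrix}v&\overline\Theta\end{pmatrix}$ and
$W^\tr=\begin{pmatrix}w&\overline\Xi\end{pmatrix}$, so that
$$
\Psi=\bar wuv^*+\Xi\Upsilon\Theta^\tr.
$$
As $V$ and $W$ are unitary-valued, the kernels of the matrices $\Theta^\tr(\z)$
and $w^\tr(\z)$ are the ranges of $v(\z)$ and $\Xi(\z)$ respectively. By
\eqref{co},
\begin{equation}
\label{kers}
\Ker T_{\Theta^\tr}=vH^2,\qquad\Ker T_{w^\tr}=\Xi H^2(\C^{m-1}).
\end{equation}
We claim that
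\begin{equation}
\label{inf}
\inf_{h\in H^2}q_\Psi(f+vh)=q_\Upsilon(\Theta^\tr f),\qquad f\in H^2(\C^m).
\end{equation}
Put $g=\Theta^\tr f=\Theta^\tr(f+vh)$ and expand $q_\Psi(f+vh)$ by \eqref{q}.
Since $|u|=1$, the first term is $\|g\|_2^2-\|\Upsilon g\|_2^2$ for every $h$. The
second is $\|T_\Psi f+T_{\bar w}T_uh\|_2^2$. Since $T_u$ is onto, its infimum is
the squared norm of the projection of $T_\Psi f$ onto
$$
(\Range T_{\bar w})^\perp=\Ker T_{w^\tr}=\Xi H^2(\C^{m-1}).
$$
As $T_\Xi$ is an isometry, that projection has norm
$\|T_\Xi^*T_\Psi f\|_2=\|\pp_+\Xi^*\Psi f\|_2=\|T_\Upsilon g\|_2$. By \eqref{q} for
$\Upsilon$, this proves \eqref{inf}.

Consider the finite-dimensional space $L=\Theta^\tr E(\Psi)$. By \eqref{inf},
$L\subset E(\Upsilon)$. Multiplication by $\Theta^\tr$ is a contraction, so
$\dist(f+vh,E(\Psi))\ge\dist(g,L)$. Thus \eqref{inf} and \eqref{gap} give
$$
q_\Upsilon(g)\ge\e\dist(g,L)^2
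$$
for all $g\in\Theta^\tr H^2(\C^m)$. These $g$ are dense, $\Theta$ being co-outer,
so the inequality holds on all of $H^2(\C^{m-1})$. It follows that
$E(\Upsilon)=L$ and that $\Upsilon$ is regular.

By \eqref{kers}, the kernel of the surjection
$\Theta^\tr:E(\Psi)\to E(\Upsilon)$ consists of the functions $vh$, $h\in H^2$,
with $q_\Psi(vh)=\|T_{\bar w}T_uh\|_2^2=0$. The operator $T_{\bar w}$ is
injective, since its adjoint $T_{w^\tr}$ has dense range. So this kernel is
$v\Ker T_u$, and its dimension is $\ind T_u$. $\bl$

\medskip

{\bf Proof of Theorem \ref{neg}.} By \eqref{link} and Lemma \ref{hold}, the
number of negative indices is $\rho(U)=\rho(\Phi)=r$.

Consider a factorization \eqref{them}. All the $\Psi_j$ are contractive, and by
Lemma \ref{step} they are regular. Let us check by downward induction on $j$
that
\begin{equation}
\label{count}
\dim E(z^\kappa\Psi_j)=\sum_{i=j}^{r-1}(k_i-\kappa)_+,\qquad\kappa\ge0.
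\end{equation}
For $j=r$ both sides vanish, because $\Psi_r$ is absent or $\|H_{\Psi_r}\|<1$.
For $j<r$ and $\kappa\le k_j$, the induction step is Lemma \ref{step} applied to
$z^\kappa\Psi_j$, since $\ind T_{z^\kappa u_j}=k_j-\kappa$. At $\kappa=k_j$ the
common value is zero, by monotonicity of the $k_i$. Neither side increases with
$\kappa$, so both vanish for $\kappa>k_j$ as well.

Now take $j=0$ and subtract \eqref{count} at $\kappa+1$ from \eqref{count} at
$\kappa$. In view of \eqref{link},
$$
\#\{i:\ k_i>\kappa\}=\rho(z^\kappa\Psi_0)=\rho(z^\kappa U)
=\#\{i:\ -d_i>\kappa\},\qquad\kappa\ge0.
$$
Both $k_i$ and $-d_i$ are nonincreasing in $i$, so $k_i=-d_i$ for $i<r$. $\bl$

\medskip

For Theorem \ref{pos} we need a way to raise $\rho$.

\begin{lem}
\label{bump}
If $\Phi$ is regular and $\rho(\Phi)<n$, there is a constant matrix $A$ of rank
one such that $\Phi+\bar zA$ is regular and $\rho(\Phi+\bar zA)=\rho(\Phi)+1$.
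\end{lem}

\Pf Write $H=H_\Phi$ and $E=E(\Phi)$. By \eqref{E}, the maps $f\mapsto f(0)$ and
$f\mapsto\widehat{Hf}(-1)$ from $E$ to $\C^n$ have kernels $zE(z\Phi)$ and
$E(z\Phi)$. So both have rank $\rho(\Phi)<n$. Choose unit vectors $x,y\in\C^n$
orthogonal to their respective ranges. Then the constant function $x$ is
orthogonal to $E$, and $\bar zy$ is orthogonal to $HE$. For
$\Phi_t=\Phi+t\bar zyx^*$, $t\ge0$, we have
$$
H_{\Phi_t}f=Hf+t(f,x)\,\bar zy.
$$
Since $H^*H=I$ on $E$, the operator $H$ maps $E^\perp$ into $(HE)^\perp$. Hence
$H_{\Phi_t}$ is the orthogonal sum of the isometry $H|E$ and of an operator
$G_t:E^\perp\to(HE)^\perp$.

The norm $\|G_t\|$ is continuous in $t$, is less than 1 at $t=0$, and tends to
infinity. Fix $t$ with $\|G_t\|=1$. The essential norm has not changed, so
$\Phi_t$ is regular and the space $M=\Ker(I-G_t^*G_t)$ is nonzero. On vectors
orthogonal to $x$, $G_t$ agrees with the strict contraction $G_0$. Hence
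$M\cap x^\perp=\{0\}$ and $\dim M=1$. Thus $E(\Phi_t)=E\oplus M$ has dimension
$\dim E+1$. Finally, $E(z\Phi_t)=E(z\Phi)$, because $z\Phi_t-z\Phi$ is constant.
$\bl$

\medskip

{\bf Proof of Theorem \ref{pos}.} Put
$$
m_k=r+\#\{j:\ r\le j\le n-1,\ d_j<k\},\qquad k\ge0,
$$
and fix $N$ with $m_N=n$. We construct regular functions
$\Phi_0,\dots,\Phi_N$ such that
$$
\Phi_0=\Phi,\qquad\rho(\Phi_k)=m_k,\qquad
z\Phi_{k+1}-\Phi_k\in H^\infty(\mm_{n,n}).
$$
By Lemma \ref{hold}(ii), $\rho(\Phi_0)=r=m_0$. Given $\Phi_k$, Lemma
\ref{hold}(i) provides a contractive symbol $\Psi$ of $H_{\Phi_k}$ with
$\rho(\bar z\Psi)=m_k$. Starting from $\bar z\Psi$, apply Lemma \ref{bump}
exactly $m_{k+1}-m_k$ times. The result has the form $\bar z(\Psi+A)$ with $A$
constant, and we take it for $\Phi_{k+1}$.

Let $U_0$ be a contractive symbol of $H_{\Phi_N}$. By Lemma \ref{rank},
$E_\z(U_0)=\C^n$ almost everywhere on $\T$. So \eqref{E} shows that $U_0$ is
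unitary-valued and $E(U_0)=\Ker T_{U_0}$. By Lemma \ref{fred}, $T_{U_0}$ is
Fredholm.

Put $U=z^NU_0$. Then $T_U=T_{U_0}T_{z^NI}$ is Fredholm, and
$\bar z^kU-\Phi_k\in H^\infty(\mm_{n,n})$ for $0\le k\le N$. In particular, $U$ is
a unitary interpolant of $\Phi$. By \eqref{link}, for $0\le k\le N$ exactly
$\rho(\Phi_k)=m_k$ of its indices are less than $k$. Since $m_N=n$, its
nonnegative indices are $d_r,\dots,d_{n-1}$. $\bl$

\medskip

{\bf Proof of Theorem \ref{uniq}.} By Theorem \ref{pos}, there is at least one
unitary interpolant, and there are infinitely many if $r<n$. Let $r=n$. By
\eqref{E}, every unitary interpolant $U$ satisfies $Uf=H_\Phi f$ for
$f\in E(\Phi)$. This determines $U$, since $E_\z(\Phi)=\C^n$ almost everywhere by
Lemmas \ref{rank} and \ref{hold}. $\bl$

\section{\bf Hereditary properties}

In \cite[\S4]{AP1} the statements of Theorems \ref{neg} and \ref{pos} are
combined with recovery theorems of Peller to produce interpolants in the same
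function space as $\Phi$. That deduction does not depend on how the interpolant
was constructed, so it applies here unchanged, and we do not repeat it. We only
record the case of $H^\infty+C$ \cite[Theorem 4.4]{AP1}, for which a standard
argument suffices. Here $QC$ is the class of functions that belong to
$H^\infty+C$ together with their conjugates.

\begin{thm}
Let $\Phi\in(H^\infty+C)(\mm_{n,n})$ and $\|H_\Phi\|\le1$. A unitary interpolant
$U$ of $\Phi$ lies in $QC(\mm_{n,n})$ if and only if $T_U$ is Fredholm.
Consequently, Theorems {\rm\ref{neg}} and {\rm\ref{pos}} describe the indices of
the unitary interpolants of class $QC$.
\end{thm}

\Pf By Hartman's theorem (see \cite{Pe}), a bounded matrix function has a compact
Hankel operator exactly when its entries lie in $H^\infty+C$. So $H_U=H_\Phi$ is
compact, and $U\in QC(\mm_{n,n})$ if and only if $H_{U^*}$ is compact. By
\eqref{TT}, the image of $T_U$ in the Calkin algebra is an isometry, and it is
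unitary if and only if $H_{U^*}$ is compact. An isometry is unitary if and only
if it is invertible. $\bl$

\end{document}
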